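\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fh}{\mathfrak h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ip}[theorem]{Inverse Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Barcilon's inverse problem of arbitrary order]{A sharp uniqueness criterion for Barcilon's inverse problem of arbitrary order}
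\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a differential operator of order $n\ge3$ with $\lfloor n/2\rfloor$ complex-valued distribution coefficients from $\lfloor n/2\rfloor+1$ spectra. For $n=4$ this is Barcilon's problem. Uniqueness was known for $n\le5$ under a separation condition. We prove for every $n$ that the spectra determine the operator if and only if no number belongs to all of them. When such numbers exist, we describe all operators with the given spectra. For real fourth-order operators they are parametrized by $(-1,\infty)^d$, where $d$ is the number of common eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $m=\lfloor n/2\rfloor$. Our subject is an inverse spectral problem on $(0,1)$ for the differential expressions
\begin{align}
l(y)&=y^{(2m)}+\sum_{k=1}^{m}(-1)^k\bigl(p_ky^{(m-k)}\bigr)^{(m-k)}, \label{even}\\
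l(y)&=y^{(2m+1)}+\sum_{k=0}^{m-1}(-1)^k\Bigl(\bigl(p_ky^{(m-k-1)}\bigr)^{(m-k)}+\bigl(p_ky^{(m-k)}\bigr)^{(m-k-1)}\Bigr) \label{odd}
\end{align}
of order $n$. The coefficients are complex-valued distributions $p_k=\tau_k^{(k)}$, with $\tau_k\in L_2(0,1)$ in \eqref{even} and $\tau_k\in L_1(0,1)$ in \eqref{odd}. We put $p=p_1$ for even $n$ and $p=-2p_0$ for odd $n$, so that $l(y)=y^{(n)}-py^{(n-2)}+\dots$.

Borg \cite{Bor} proved that two spectra determine a Sturm--Liouville potential. Barcilon \cite{Bar1,Bar2} proposed the analogue for higher orders. In the fourth-order case he sought the coefficients of $y^{(4)}-(py')'+qy$ from three spectra. In the standard example, all three problems have $y(1)=y''(1)=0$, and each requires two of the values $y(0)$, $y'(0)$, $y''(0)$ to vanish.

The general inverse theory for higher orders is due to Leibenzon \cite{Leib} and Yurko \cite{Yur}. Leibenzon's data determine the operator under a separation condition, and the full Weyl--Yurko matrix determines it without one. Bondarenko \cite{Bon21,Bon22} carried this theory over to distribution coefficients, using the regularization of Mirzoev and Shkalikov \cite{Mir1,Mir2}. For self-adjoint operators of even order, Andersson \cite{And} proved by Paley--Wiener methods that the matrix spectral measure determines the equation.

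Guan, Yang and Bondarenko \cite{GYB1} proved uniqueness in Barcilon's fourth-order problem, assuming that the eigenvalues of three auxiliary problems are simple and satisfy the separation condition; see also \cite{BonM}. In \cite{GYB2} they asked whether $m+1$ spectra determine \eqref{even} and \eqref{odd} for every $n$. They gave a positive answer for $n=3,4,5$, allowing multiple eigenvalues but keeping the separation condition, and left $n\ge6$ open. Some hypothesis is needed, because Bondarenko \cite{BonC} published a counterexample to Barcilon's fourth-order theorem. We have not compared that construction with ours, and we do not claim the existence of fourth-order counterexamples as new.

Here we answer the question of \cite{GYB2} for all orders. The $m+1$ spectra of Barcilon's type determine the operator \emph{if and only if their intersection is empty}. This condition can be read from the data, and it follows from the separation condition. When the intersection is not empty, we find all operators with the given spectra. As a by-product, a general operator of order $n$ is determined by $n$ spectra, provided that two of them are disjoint. For comparison, $2n-2$ spectra are used in \cite[Section~2.5.3]{Yur} and \cite{Bon26}.

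We work with Yurko's matrix of spectral mappings. The data give only one block of the Weyl--Yurko matrix, and for large $n$ the usual estimates leave the matrix of spectral mappings exponentially large on every ray. The main new step, Lemma~\ref{lem:key}, removes this growth by a geometric argument with indicator diagrams. The isospectral operators are built by a Darboux transformation in the form due to A.~Sakhnovich \cite{Sakh}. It is a finite-rank version of the Gelfand--Levitan construction, which McLaughlin \cite{McL} applied to the fourth order.

Section~\ref{sec:main} contains the definitions and the theorems, Section~\ref{sec:prelim} the auxiliary lemmas, and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:ex} gives examples and the result on general operators.

\section{Main results}\label{sec:main}

We begin by giving a meaning to \eqref{even} and \eqref{odd}. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and put
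\begin{gather*}
\nu=n-m-1,\qquad \eps=(-1)^n,\qquad E=e_ne_1^T,\\
J=[(-1)^{k+1}\delta_{k,n+1-j}]_{k,j=1}^n,\qquad \langle z,y\rangle=z^TJy.
\end{gather*}
Orthogonality in $\mathbb C^n$ always refers to this bilinear form. A subspace is \emph{isotropic} if the form vanishes on it.

Let $\mathfrak F_n$ be the class of matrix functions $F=[f_{kj}]_{k,j=1}^n$ with zero trace such that $f_{kj}=0$ for $j>k+1$, $f_{k,k+1}=1$, $f_{kk}\in L_2(0,1)$, and $f_{kj}\in L_1(0,1)$ for $j<k$. Each $F\in\mathfrak F_n$ defines quasi-derivatives
$$
y^{[0]}=y,\qquad y^{[k]}=(y^{[k-1]})'-\sum_{j=1}^kf_{kj}y^{[j-1]},\quad k=\overline{1,n}.
$$
The domain $\mathcal D_F$ consists of the functions for which $\vec y=(y^{[0]},\dots,y^{[n-1]})^T$ is absolutely continuous. The equation $y^{[n]}=\la y$ is equivalent to the system
\begin{equation}\label{sys}
\vec y\,'=(F(x)+\la E)\vec y.
\end{equation}
Let $C(x,\la)$ be its fundamental matrix with $C(0,\la)=I$. We call $F$ \emph{symmetric} if $F^TJ+JF=0$.

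Consider polynomials $Q=\sum_{r,s=0}^mq_{rs}(x)\xi^r\eta^s$ with $q_{sr}=\eps q_{rs}\in L_1(0,1)$ and $q_{mm}=0$. For even $n$ we also require $q_{rm}\in L_2(0,1)$. Such a polynomial defines the quasi-derivatives
\begin{equation}\label{quasi}
\begin{split}
y^{[j]}&=y^{(j)},\quad j=\overline{0,\nu},\\
y^{[n-s]}&=(y^{[n-s-1]})'+(-1)^{m-s}\sum_{r=0}^mq_{rs}y^{(r)},\quad s=m,\dots,0.
\end{split}
\end{equation}
They correspond to the symmetric matrix
\begin{equation}\label{FQ}
F_Q=F_0+\sum_{r,s=0}^m(-1)^{m-s+1}\Bigl(q_{rs}-\frac{1+\eps}2\,q_{rm}q_{ms}\Bigr)e_{n-s}e_{r+1}^T,
\end{equation}
where $F_0=\sum_{k<n}e_ke_{k+1}^T$. Put $(\beta,\mu)=(1,m)$ for even $n$ and $(\beta,\mu)=(\eta-\xi,m-1)$ for odd $n$, and set
$$
Q_\tau=\beta\sum_k(-1)^k\tau_k(\xi\eta)^{\mu-k}(\xi+\eta)^k,\qquad F_\tau=F_{Q_\tau}.
$$
For $Q=Q_\tau$, $y\in\mathcal D_{F_\tau}$ and a test function $z$, integration by parts gives
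$$
\int_0^1y^{[n]}z\,dx=(-1)^m\int_0^1\Bigl(y^{(n-m)}z^{(m)}+\sum_{r,s}q_{rs}y^{(r)}z^{(s)}\Bigr)dx.
$$
This is the weak form of $l(y)$, so $l(y)=y^{[n]}$. This is the regularization of \cite{Mir1,Mir2}. For $n=4$, $F_\tau$ is Vladimirov's matrix \cite{Vlad}, which is the one used in \cite{GYB1}.

A \emph{problem} is a pair $\cL=(F,\cV)$, where $F\in\mathfrak F_n$ is symmetric and $\cV\subset\mathbb C^n$ is an isotropic subspace of dimension $m$. The boundary conditions at $x=1$ are $\vec y(1)\in\cV$. We write $\cL(\tau,\cV)$ for $(F_\tau,\cV)$. The main examples are the Dirichlet conditions and, for $n=4$, the hinged conditions:
$$
\cV_D:\ y(1)=\dots=y^{[\nu]}(1)=0,\qquad\quad
\cV_\gamma:\ y(1)=y^{[2]}(1)+\gamma y^{[1]}(1)=0\quad(\gamma\in\mathbb C).
$$

For the conditions at $x=0$, fix a set $\cI\subset\{1,\dots,n\}$ of $m+1$ indices such that $\cN=\operatorname{span}\{e_j:j\notin\cI\}$ is isotropic. Barcilon's choice is $\cI_0=\{1,\dots,m+1\}$. For $k\in\cI$, let $\fS_k$ be the spectrum of the equation $y^{[n]}=\la y$ with the conditions
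$$
y^{[j-1]}(0)=0,\quad j\in\cI\setminus\{k\},\qquad \vec y(1)\in\cV.
$$
To define multiplicities, let the columns of $V$ be a basis of $\cV$ and put
$$
\Psi(\la)=C(1,\la)^{-1}V,\qquad \cM(\la)=C(1,\la)^{-1}\cV.
$$
Denote by $\Delta_\alpha(\la)$ the $m\times m$ minor of $\Psi$ with the set of rows $\alpha$. Then $\fS_k$ consists of the zeros of $\Delta_{\cI\setminus\{k\}}$, and we count them with their orders. Let
$$
\fS=\bigcap_{k\in\cI}\fS_k=\{\la:\cM(\la)\cap\cN\ne\{0\}\}.
$$

\begin{ip}
Given the $m+1$ spectra $\fS_k$, $k\in\cI$, find the coefficients $p_k$.
\end{ip}

A \emph{gauge} is an absolutely continuous unit lower-triangular matrix function $P(x)$ with $P^TJP=J$. It takes $F$ to $\tilde F=(P'+PF)P^{-1}$. This changes the quasi-derivatives but not $\mathcal D_F$ or $y^{[n]}$. Problems $(F,\cV)$ and $(\tilde F,\tilde\cV)$ are \emph{equivalent} if some gauge takes $F$ to $\tilde F$, satisfies $P(1)\cV=\tilde\cV$, and has $e_j^TP(0)=e_j^T$ for $j\in\cI$. Equivalent problems define the same $m+1$ operators and have the same spectra. A tilde always marks objects that belong to a second problem.

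\begin{theorem}\label{thm:uniq}
Suppose that $\cL(\tau,\cV)$ and $\cL(\tilde\tau,\tilde\cV)$ have the same spectra $\fS_k$, $k\in\cI$, and that $\fS=\varnothing$. Then the two problems are equivalent, and $p_k=\tilde p_k$ for all $k$. If $n$ is even and $\cI=\cI_0$, then $\tilde\tau_k-\tau_k$ is a polynomial of degree less than $k$ that vanishes at $x=0$.
\end{theorem}

A point of $\fS$ is an eigenvalue both of a problem with $m$ conditions at $x=0$ and of a problem with $m+1$ conditions there. The separation condition of \cite{GYB1,GYB2} excludes this. So Theorem~\ref{thm:uniq} contains the main theorem of \cite{GYB1} (take $n=4$, $\cI=\cI_0$, $\gamma=0$). It also contains the theorems of \cite{GYB2} on recovery from $m+1$ spectra (take $\cI=\{n-m,\dots,n\}$ and $\cV=\cV_D$). For $n=5$ that paper uses the adjoint conditions, which only changes the signs of the eigenvalues.

The hypothesis $\fS=\varnothing$ is necessary for every single problem.

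\begin{theorem}\label{thm:non}
Let $\cI=\cI_0$, and suppose that $\fS\ne\varnothing$ for $\cL(\tau,\cV)$. Then this problem belongs to a family $\cL(\tau^c,\cV^c)$, with $c$ in a complex disc, whose members have the same $m+1$ spectra and pairwise different coefficients $p$. If $\cV$ is $\cV_D$ or $\cV_\gamma$, then $\cV^c=\cV$.
\end{theorem}

Both theorems come from a description of the whole isospectral set. Let $\mathfrak R$ be the space of meromorphic $n\times n$ matrix functions $R(\la)$ such that
\begin{equation}\label{R}
R(\la)\mathbb C^n\subset\cN,\qquad R(\eps\la)^TJ+JR(\la)=0.
\end{equation}
For a rational $R\in\mathfrak R$ with $R(\infty)=0$, define the finite-rank kernel
$$
\mathcal K_R(s,t)=\frac1{2\pi i}\oint\bigl[C(s,\la)R(\la)C(t,\la)^{-1}\bigr]_{1n}\,d\la.
$$
Here and below, $\oint$ is taken over a large circle. Let $\delta_R(x)$ be the determinant of $I-\mathcal K_R$ in $L_2(0,x)$. We call such an $R$ \emph{admissible} if
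\begin{enumerate}
\item[(A1)] all $m\times m$ minors of $(I+R)\Psi$ are entire;
\item[(A2)] $\delta_R(x)\ne0$ for $0\le x\le1$.
\end{enumerate}

\begin{theorem}\label{thm:all}
Let $\cL=(F,\cV)$ be a problem, and let $F_R$ be the matrix \eqref{FR} below. The map $R\mapsto(F_R,\cV)$ is a bijection from the admissible functions onto the equivalence classes of problems with the same spectra as $\cL$. The admissible functions lie in a finite-dimensional space, and their poles lie in the finite set $\fS\cup\eps\fS$.

If $\cI=\cI_0$ and $F=F_\tau$, then the class of $(F_R,\cV)$ contains a problem $\cL(\tilde\tau,\tilde\cV)$ with
\begin{equation}\label{pnew}
\tilde p=p-n(\ln\delta_R)''.
\end{equation}
Moreover, $\tilde\cV=\cV$ if $\cV$ is $\cV_D$ or $\cV_\gamma$.
\end{theorem}

For $n=4$ and $\cI=\cI_0$ the description is explicit. As in \cite{GYB1}, write $\fS_{12}$, $\fS_{13}$, $\fS_{23}$ for the three spectra. They are the zeros of the minors $\Delta_{12}$, $\Delta_{13}$, $\Delta_{23}$.

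\begin{theorem}\label{thm:four}
Consider $\cL(\tau,\cV)$ with $n=4$, $\cI=\cI_0$, and $\cV$ equal to $\cV_D$ or $\cV_\gamma$. Then $\fS=\fS_{12}\cap\fS_{13}$. Let the monic polynomial $g$ be the greatest common divisor of $\Delta_{12}$ and $\Delta_{13}$, and let $d=\deg g$. Let $\mathcal T$ be the set of pairs $\tilde\tau$ for which $\cL(\tilde\tau,\cV)$ has the same three spectra, where $\tilde\tau_2$ is identified with $\tilde\tau_2+cx$.

\textup{(i)} $\mathcal T$ is in bijection with the set of $R=(f/g)E$ that satisfy \textup{(A2)}, where $f$ is a polynomial of degree less than $d$. These $f$ form an open subset of $\mathbb C^d$ that contains $0$, and $\tilde\tau_1=\tau_1-4\delta_R'/\delta_R$.

\textup{(ii)} Let $\tau$ and $\gamma$ be real. Then the zeros $\la_1,\dots,\la_d$ of $g$ are real and simple. Let $u_1,\dots,u_d$ be the real normalized eigenfunctions shared by the three problems. The real elements of $\mathcal T$ are parametrized by $(c_1,\dots,c_d)\in(-1,\infty)^d$, with
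\begin{equation}\label{det}
\delta_R(x)=\det\Bigl[\delta_{ij}+c_i\int_0^xu_iu_j\,dt\Bigr]_{i,j=1}^d.
\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $F$ be symmetric, and let $y$ and $z$ solve \eqref{sys} with the parameters $\la$ and $\la'$. Since $JE=e_1e_1^T=-\eps E^TJ$, we have
\begin{equation}\label{lagr}
\langle\vec z,\vec y\rangle'=(\la-\eps\la')zy,\qquad C(x,\eps\la)^TJC(x,\la)=J.
\end{equation}
In particular, $\cM(\eps\la)\perp\cM(\la)$ for every problem. For $R\in\mathfrak R$, the conditions \eqref{R} give $R\cN^\perp=\{0\}$. As $\cN\subset\cN^\perp$, the product of any two elements of $\mathfrak R$ is zero. Also
\begin{equation}\label{KJK}
(I+R(\eps\la))^TJ(I+R(\la))=J.
\end{equation}

Let $\la=\rho^n$, and let $\Gamma$ be one of the sectors $\pi(k-1)/n<\arg\rho<\pi k/n$. Number the $n$-th roots of unity so that $\Re\rho\omega_1<\dots<\Re\rho\omega_n$ in $\Gamma$. Put
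$$
D=\operatorname{diag}(1,\rho,\dots,\rho^{n-1}),\qquad \Omega=[\omega_k^{j-1}]_{j,k=1}^n,\qquad \Theta=\operatorname{diag}(\omega_1,\dots,\omega_n).
$$
By Gronwall's inequality, the entries of $C(x,\rho^n)^{\pm1}$ have exponential type in $\rho$. We use two known results.

\begin{proposition}[\cite{Sav}; see also \cite{Bon21,Bon22}]\label{prop:B}
Let $F\in\mathfrak F_n$. For large $\rho\in\overline\Gamma$, the system \eqref{sys} has a fundamental matrix $Y=D(\Omega+o(1))e^{\rho x\Theta}$. The remainder tends to zero as $|\rho|\to\infty$, uniformly in $x\in[0,1]$ and $\arg\rho$.
\end{proposition}

\begin{proposition}[\cite{Lev}]\label{prop:E}
\textup{(a)} An entire function of order less than $1/2$ that grows at most polynomially on one ray is a polynomial.

\textup{(b)} Let $f\not\equiv0$ be entire of exponential type. Then there is a nonempty compact convex set $\mathcal C$ such that $\limsup_{r\to\infty}r^{-1}\ln|f(re^{i\theta})|=\max_{z\in\mathcal C}\Re(ze^{i\theta})$ for all $\theta$.
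\end{proposition}

The next lemma uses neither symmetry nor isotropy.

\begin{lemma}\label{lem:as}
Let $F\in\mathfrak F_n$ and $\dim\cV=m$, and fix a ray inside $\Gamma$.

\textup{(i)} For large $\rho$ on the ray, \eqref{sys} has a fundamental matrix $Z=DW(x,\rho)e^{\rho x\Theta}$ such that the first $m$ columns of $Z(0,\rho)$ span $\cM(\la)$. The matrices $W^{\pm1}$ are uniformly bounded, and $W(x,\rho)\to\Omega$ for each $x<1$.

\textup{(ii)} No minor $\Delta_\alpha$ vanishes identically. On the ray,
$$
\Delta_\alpha/\Delta_{\alpha'}=\rho^{\Sigma(\alpha)-\Sigma(\alpha')}(c_{\alpha\alpha'}+o(1)),\qquad \Sigma(\alpha)=\sum_{j\in\alpha}j,
$$
where $c_{\alpha\alpha'}\neq0$ does not depend on $F$ and $\cV$.

\textup{(iii)} The set $\fS$ is finite.
\end{lemma}

\begin{proof}
The points $\omega_1,\dots,\omega_l$ are consecutive on the unit circle, and so are $\omega_{l+1},\dots,\omega_n$. Hence a square submatrix of $\Omega$ that uses exactly one of these two sets of columns is a Vandermonde matrix with distinct nodes, up to scaling its rows and permuting its columns. So it is nonsingular.

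By Gaussian elimination, $\cV$ is given by $n-m$ equations $v_t+\sum_{j<t}a_{tj}v_j=0$ with distinct indices $t$. On the column $Y_j(1,\rho)$, the left-hand side equals $\rho^{t-1}(\omega_j^{t-1}+o(1))e^{\rho\omega_j}$. Hence, for $k\le m$, there are bounded coefficients $b_{jk}(\rho)$ such that
$$
Z_k=Y_k+\sum_{j>m}b_{jk}e^{\rho(\omega_k-\omega_j)}Y_j
$$
satisfies $Z_k(1,\rho)\in\cV$. Put $Z_k=Y_k$ for $k>m$. Then
$$
W=(\Omega+o(1))\Bigl(I+\sum_{k\le m<j}b_{jk}e^{\rho(1-x)(\omega_k-\omega_j)}e_je_k^T\Bigr),
$$
which proves (i). Taking minors of the first $m$ columns of $Z(0,\rho)$ proves (ii).

Suppose that $\fS$ is infinite. Then it contains a sequence $\rho_s^n\to\infty$ with $\rho_s$ in one closed sector and $\arg\rho_s\to\theta$. No three of the numbers $\Re e^{i\theta}\omega_j$ are equal. So $\Re e^{i\theta}\omega_l<\Re e^{i\theta}\omega_{l+1}$ for $l=m$ or for $l=m+1$. At $\la=\rho_s^n$ there is a nonzero solution that satisfies $m+1$ conditions at $x=0$ and $n-m$ conditions at $x=1$. Keep $l$ of the former and $n-l$ of the latter, and expand their determinant in the basis $Y$ by Laplace's rule. Up to a power of $\rho_s$, it equals $e^{\rho_s(\omega_{l+1}+\dots+\omega_n)}(c+o(1))$, where $c$ is a product of two of the nonzero minors of $\Omega$ considered above. So the determinant is nonzero for large $s$, a contradiction.
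\end{proof}

Next we relate general symmetric matrices to the matrices $F_\tau$. The freedom in the choice of an associated matrix was studied in \cite{BonR}. Let $\mathcal H=W_2^m(0,1)$ for even $n$ and $\mathcal H=W_1^{m+1}(0,1)$ for odd $n$. By \eqref{quasi}, $\mathcal D_{F_\tau}\subset\mathcal H$.

\begin{lemma}\label{lem:gauge}
\textup{(i)} If a gauge $P$ takes $F_\tau$ to $F_{\tilde\tau}$, then $\tilde\tau_k-\tau_k$ is a polynomial of degree less than $k$. If $n$ is even and $e_{m+1}^TP(0)=e_{m+1}^T$, these polynomials vanish at $x=0$.

\textup{(ii)} Let $F\in\mathfrak F_n$ be symmetric. Suppose that, for some $\la$, all solutions of $y^{[n]}=\la y$ lie in $\mathcal H$ and satisfy $y^{(j)}(0)=y^{[j]}(0)$, $j=\overline{0,\nu}$. Then a gauge with $P(0)=I$ takes $F$ to some $F_\tau$.
\end{lemma}

\begin{proof}
Let $H=\sum_{r,s<m}h_{rs}(x)\xi^r\eta^s$, where the $h_{sr}=\eps h_{rs}$ are absolutely continuous. The matrices
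$$
P_H=I+\sum_{r,s<m}(-1)^{m-s+1}h_{rs}e_{n-s}e_{r+1}^T
$$
are exactly the gauges whose first $\nu+1$ rows are those of $I$. Substitution in \eqref{quasi} shows that $P_H$ takes $F_Q$ to $F_{\hat Q}$, where
$$
\hat Q=Q+\partial_xH+(\xi+\eta)H.
$$
Expand $Q$ and $H$ in the basis $\beta(\xi\eta)^i(\xi+\eta)^l$. The coefficients $q^{il}$ of $Q$ have $i+l\le\mu$, and the coefficients $h^{il}$ of $H$ have $i+l<\mu$. With all other $h^{il}$ set to zero,
\begin{equation}\label{qh}
\hat q^{\,il}=q^{il}+(h^{il})'+h^{i,l-1}.
\end{equation}
The polynomials $Q_\tau$ are those with $q^{il}=0$ for $i+l<\mu$.

(i) Both matrices have $y^{[j]}=y^{(j)}$ for $j\le\nu$, so $P=P_H$ for some $H$. By \eqref{qh}, $(h^{il})'=-h^{i,l-1}$ for $i+l<\mu$. Thus $h^{il}$ is a polynomial of degree at most $l$, and $\tilde\tau_k-\tau_k=(-1)^kh^{\mu-k,k-1}$. For even $n$, the condition on $P(0)$ says that $H$ contains no $\eta^{m-1}$ at $x=0$. This means that $h^{il}(0)=0$ for $i+l=m-1$.

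(ii) For $j\le\nu$, the rows $\pi_j=(e_1^TC)^{(j)}C^{-1}$ are absolutely continuous, and $y^{(j)}=\pi_j\vec y$ for all solutions. We have $\pi_j(0)=e_{j+1}^T$ and $\pi_{j+1}=\pi_j'+\pi_j(F+\la E)$ for $j<\nu$. By induction, the last nonzero entry of $\pi_j$ is a $1$ in position $j+1$.

We complete $\pi_0,\dots,\pi_\nu$ to a gauge $P$ with $P(0)=I$. Let $P_1$ be the $m\times m$ block formed by $\pi_0,\dots,\pi_{m-1}$. For even $n$, take $P=\operatorname{diag}(P_1,P_2)$, where $P_2$ is determined by $P^TJP=J$. For odd $n$, take $P=\operatorname{diag}(P_1,1,P_2)e^{\Xi}$. Here $\Xi$ satisfies $\Xi^TJ+J\Xi=0$, vanishes outside row and column $m+1$, and has $\pi_m-e_{m+1}^T$ as its row $m+1$.

This gauge takes $F$ to a symmetric matrix $\hat F$ whose first $\nu$ rows are those of $F_0$. By symmetry, so are its last $\nu$ columns. For even $n$, row $m$ of $\hat F$ equals $(e_1^TC)^{(m)}(PC)^{-1}$ and so lies in $L_2$. Hence \eqref{FQ} can be solved for the $q_{rs}$, and $\hat F=F_Q$. Finally, solve $(h^{il})'=-q^{il}-h^{i,l-1}$, $h^{il}(0)=0$, for $i+l<\mu$ by induction on $l$. By \eqref{qh}, $P_H$ takes $F_Q$ to some $F_\tau$.
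\end{proof}

If a gauge takes $F$ to $\tilde F$, then
\begin{equation}\label{diag}
\tilde f_{kk}=f_{kk}+P_{k,k-1}-P_{k+1,k},\qquad \tfrac12\tr\tilde F^2=\tfrac12\tr F^2+\sum_kP_{k+1,k}'.
\end{equation}
So the distribution
$$
\iota(F)=\tfrac12\tr F^2-\Bigl(\sum_kkf_{kk}\Bigr)'
$$
is invariant under gauges. Formula \eqref{FQ} gives $\iota(F_\tau)=p$.

We now define the Darboux transformation, following \cite{Sakh}. Let $R\in\mathfrak R$ be rational with $R(\infty)=0$. Only a $\nu\times\nu$ block of $R$ can be nonzero. A realization of this block gives constant matrices such that
$$
R(\la)=\Pi_0(\la I-A)^{-1}\Sigma_0,\qquad \operatorname{ran}\Pi_0\subset\cN,\qquad \Sigma_0\cN^\perp=\{0\}.
$$
In particular, $\Sigma_0\Pi_0=0$. Put
\begin{equation}\label{PS}
\begin{split}
\Pi(x)&=\frac1{2\pi i}\oint C(x,\la)\Pi_0(\la I-A)^{-1}d\la,\\
\Sigma(x)&=\frac1{2\pi i}\oint(\la I-A)^{-1}\Sigma_0C(x,\la)^{-1}d\la,
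\end{split}
\end{equation}
and $S(x)=I-\int_0^x\Sigma E\Pi\,dt$. Expanding $C^{\pm1}$ in powers of $\la$ shows that $\mathcal K_R(s,t)=e_1^T\Pi(s)\Sigma(t)e_n$. Hence $\delta_R=\det S$. Where $\delta_R\ne0$, define
\begin{equation}\label{FR}
X=\Pi S^{-1}\Sigma,\qquad F_R=F+XE-EX,\qquad \cP_R=I+\Pi S^{-1}(\la I-A)^{-1}\Sigma.
\end{equation}
Note that $\cP_R=I+X/\la+O(\la^{-2})$ and $X_{1n}=-\delta_R'/\delta_R$.

\begin{lemma}\label{lem:D}
Let $F\in\mathfrak F_n$ be symmetric, and let $\delta_R\ne0$ on $[0,x_1]$. On this interval, $F_R$ is a symmetric matrix of class $\mathfrak F_n$, its fundamental matrix $C_R$ satisfies
\begin{equation}\label{PR}
\cP_R=C_R(I+R)C^{-1},
\end{equation}
and $\iota(F_R)=\iota(F)+nX_{1n}'$.
\end{lemma}

\begin{proof}
The matrix $XE-EX$ is continuous, has zero trace, and vanishes outside the first column and the last row. So $F_R\in\mathfrak F_n$. By \eqref{PS},
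$$
\Pi'=F\Pi+E\Pi A,\qquad \Sigma'=-\Sigma F-A\Sigma E.
$$
It follows that $\Sigma\Pi=AS-SA$, since both sides vanish at $x=0$ and have the same derivative. Put $\hat\Pi=\Pi S^{-1}$ and $w=(\la I-A)^{-1}\Sigma C$. Then
$$
\hat\Pi'=F_R\hat\Pi+E\hat\Pi A,\qquad w'=\Sigma EC,\qquad Aw=\la w-\Sigma C.
$$
These relations give $(C+\hat\Pi w)'=(F_R+\la E)(C+\hat\Pi w)$. Since $C+\hat\Pi w=\cP_RC$ equals $I+R$ at $x=0$, we obtain \eqref{PR}.

By \eqref{lagr}, \eqref{KJK} and \eqref{PR},
$$
\cP_R(x,\eps\la)^{-T}J\cP_R(x,\la)^{-1}=C_R(x,\eps\la)^{-T}JC_R(x,\la)^{-1}.
$$
The right-hand side is entire, and the left-hand side tends to $J$ as $\la\to\infty$. So both equal $J$. Differentiating at $\la=0$ with respect to $x$ shows that $F_R$ is symmetric.

Finally, the equations for $\hat\Pi$ and $\Sigma$ give
$$
X_{1n}'=(FX-XF)_{1n}+X_{1n}^2=\tfrac12\tr F_R^2-\tfrac12\tr F^2.
$$
The sum $\sum_kkf_{kk}$ changes by $(1-n)X_{1n}$. This proves the formula for $\iota(F_R)$.
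\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

The proofs rest on two lemmas. The first shows that the subspaces $\cM(\la)$ control the matrix of spectral mappings. The second shows that the spectra determine $\cM(\la)$ up to a rational factor.

\begin{lemma}\label{lem:key}
Let $F,\tilde F\in\mathfrak F_n$ and $\dim\cV=\dim\tilde\cV=m$; no symmetry is assumed. Let $K(\la)$ be a rational matrix function such that $K(\infty)$ is finite and unit lower-triangular. Suppose that $\tilde\cM(\la)=K(\la)\cM(\la)$ for large $\la$. Then, for each $x\in[0,1]$,
$$
\cP(x,\la)=\tilde C(x,\la)K(\la)C(x,\la)^{-1}
$$
is rational in $\la$, and $\cP(x,\infty)$ is finite and unit lower-triangular.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $g$ be a common denominator of the entries of $K$. Then $g\cP$ is entire in $\la$ and of exponential type in $\rho$. Put
$$
\fh(x,\theta)=\limsup_{r\to\infty}r^{-1}\ln\|\cP(x,r^ne^{in\theta})\|.
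$$
Apply Proposition~\ref{prop:E}(b) to the nonzero entries of $g\cP$ and take the convex hull of the resulting sets. This gives a compact convex set $\mathcal C_x$ with $\fh(x,\theta)=\max_{z\in\mathcal C_x}\Re(ze^{i\theta})$. The set $\mathcal C_x$ is invariant under the rotation by $2\pi/n$. Since $n\ge3$,
\begin{equation}\label{alt}
\text{either }\fh(x,\theta)=0\text{ for all }\theta,\quad\text{or }\fh(x,\theta)>0\text{ for all }\theta.
\end{equation}

Call $\theta$ \emph{regular} if it is not a multiple of $\pi/n$. On a regular ray, take $Z$ and $\tilde Z$ from Lemma~\ref{lem:as} and put $G=\tilde Z(0,\rho)^{-1}KZ(0,\rho)$. The assumption on $K(\infty)$ gives $D^{-1}KD\to I$, so $G\to I$. The relation $\tilde\cM=K\cM$ gives
\begin{equation}\label{block}
G_{jk}=0\quad\text{for }k\le m<j.
\end{equation}
Moreover,
\begin{equation}\label{PG}
D^{-1}\cP D=\tilde W\,\bigl[G_{jk}e^{\rho x(\omega_j-\omega_k)}\bigr]_{j,k=1}^n\,W^{-1}.
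\end{equation}
Put $a_{jk}(\theta)=\Re e^{i\theta}(\omega_j-\omega_k)$ and $\kappa_{jk}(\theta)=\limsup|\rho|^{-1}\ln|G_{jk}|$. Then $-\infty\le\kappa_{jk}\le0$ and $\kappa_{kk}=0$. Since $W^{\pm1}$ and $\tilde W^{\pm1}$ are bounded,
\begin{equation}\label{hmax}
\fh(x,\theta)=\max_{j,k}\bigl(\kappa_{jk}(\theta)+x\,a_{jk}(\theta)\bigr).
\end{equation}
So $\fh(\cdot,\theta)$ is nonnegative, convex and piecewise linear, and $\fh(0,\theta)=0$.

\textbf{Step 2.} We claim that $\fh(1,\theta)\equiv0$. Suppose not. By \eqref{alt}, the number $x_0=\max\{x:\fh(x,\theta)=0\}<1$ is the same for all regular $\theta$. Let $\fh_0(\theta)>0$ be the right derivative of $\fh(\cdot,\theta)$ at $x_0$. By \eqref{block} and \eqref{hmax}, for each regular $\theta$,
\begin{equation}\label{pair}
\fh_0(\theta)=a_{jk}(\theta)\quad\text{for some pair $(j,k)$ that does not satisfy }k\le m<j.
\end{equation}

By convexity, $\fh(x,\theta)/(x-x_0)$ does not increase as $x\downarrow x_0$. This holds for regular $\theta$, and hence for all $\theta$ by continuity. So the sets $(x-x_0)^{-1}\mathcal C_x$ are nested. Their intersection $\mathcal C$ satisfies $\fh_0(\theta)=\max_{z\in\mathcal C}\Re(ze^{i\theta})$ for regular $\theta$. Let $be^{-i\theta_0}$, $b>0$, be a point of $\mathcal C$ of largest modulus. Then
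$$
b\cos(\theta-\theta_0)\le\fh_0(\theta)\le b.
$$
Choose regular $\theta_s\downarrow\theta_0$ in one sector, with the same pair $(j,k)$ in \eqref{pair} for all $s$. Then $a_{jk}(\theta_s)=b+O((\theta_s-\theta_0)^2)$. Thus $a_{jk}(\theta_0)=b$ and $a_{jk}'(\theta_0)=0$, that is,
$$
e^{i\theta_0}\omega_j-e^{i\theta_0}\omega_k=b.
$$

The points $e^{i\theta_0}\omega_k$ and $e^{i\theta_0}\omega_j$ of the unit circle are therefore mirror images in the imaginary axis, the first lying to its left. They are vertices of the regular polygon $\{e^{i\theta_0}\omega_l\}_{l=1}^n$, so the whole polygon is symmetric in this axis. Hence at most $m$ vertices lie strictly on each side of the axis. The real parts of the vertices do not decrease with $l$. So $k\le m$ and $j\ge n-m+1>m$. This contradicts \eqref{pair}.

\textbf{Step 3.} Fix a regular ray and $x<1$. By Step~2 and \eqref{hmax}, $\kappa_{jk}+xa_{jk}<0$ for $j>k$. For $j<k$ we have $a_{jk}<0$ and $G_{jk}\to0$. So \eqref{PG} gives $D^{-1}\cP D\to I$, that is,
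$$
\cP_{jk}(x,\la)=\rho^{j-k}(\delta_{jk}+o(1)).
$$
The entire function $g\cP$ has order at most $1/n<1/2$ in $\la$. By Proposition~\ref{prop:E}(a), $\cP$ is rational. It is $o(\la)$ on the ray, so it is finite at infinity, and $\cP_{jk}(x,\infty)=\delta_{jk}$ for $j\le k$. Letting $x\to1$ in the polynomials $g\cP$, whose degrees are at most $\deg g$, gives the case $x=1$.
\end{proof}

\begin{lemma}\label{lem:R}
Let two problems $\cL$ and $\tilde\cL$ have the same spectra. There is a unique $R\in\mathfrak R$ such that $\tilde\cM=(I+R)\cM$ outside a discrete set. It is rational, $R(\infty)$ is finite and strictly lower-triangular, and its poles lie in $\fS\cup\eps\fS$. The orders of the poles are bounded in terms of $\cL$ alone. The function $R$ satisfies \textup{(A1)}.
\end{lemma}

\begin{proof}
By Hadamard's theorem, $\tilde\Delta_\alpha=c_\alpha\Delta_\alpha$ for $\alpha\subset\cI$. By Lemma~\ref{lem:as}(ii), all these constants $c_\alpha$ are equal. For $\la\notin\fS$, the minors $\Delta_\alpha$, $\alpha\subset\cI$, determine the image of $\cM(\la)$ in $\mathbb C^n/\cN$, and the projection onto this image is injective. The same holds for $\tilde\cM(\la)$. So there is a unique linear map $R(\la):\cM(\la)\to\cN$ with $(I+R)\cM=\tilde\cM$, and it depends holomorphically on $\la\notin\fS$. Since $\tilde\cM(\eps\la)\perp\tilde\cM(\la)$ and $\cN$ is isotropic,
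\begin{equation}\label{sym}
\langle R(\eps\la)z,y\rangle+\langle z,R(\la)y\rangle=0,\qquad z\in\cM(\eps\la),\quad y\in\cM(\la),
\end{equation}
whenever $\la,\eps\la\notin\fS$.

Call $\la$ \emph{good} if $\cM(\la)\cap\cN=\{0\}$ and $\cM(\la)+\cN^\perp=\mathbb C^n$. At a good point, $R(\la)$ vanishes on $\cM(\la)\cap\cN^\perp$. For odd $n$, this intersection is zero by a dimension count. For even $n$ and $y$ in the intersection, \eqref{sym} gives $Ry\in\cM^\perp\cap\cN=\cM\cap\cN=\{0\}$. So $R(\la)$ has a unique extension to $\mathbb C^n$ that vanishes on $\cN^\perp$, and the extension is holomorphic at good points. The identity \eqref{sym} is trivial if $y$ or $z$ lies in $\cN^\perp$. Hence \eqref{R} holds whenever $\la$ and $\eps\la$ are good.

Only the columns of $R$ with indices $n+1-j$, $j\notin\cI$, can be nonzero. These $\nu\le m$ indices belong to $\cI$. Choose a set $\alpha\subset\cI$ of $m$ indices that contains them. Let $\Psi_\alpha$ be the submatrix of $\Psi$ with the rows $\alpha$, and put $M=\Psi\Psi_\alpha^{-1}$. Every $\la$ with $\Delta_\alpha(\la)\ne0$ is good. At such points $RM=\tilde M-M$, and $RM$ consists of the columns of $R$ with indices in $\alpha$. So each nonzero entry of $R$ is a difference of two quotients of minors, with denominators proportional to $\Delta_\alpha$. Thus $R\in\mathfrak R$, and the orders of its poles do not exceed the orders of the zeros of $\Delta_\alpha$. By Lemma~\ref{lem:as}(ii), $R_{jk}=o(\rho^{j-k})$ on a ray. The construction also shows that $R$ is unique.

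Now let $\la\notin\fS\cup\eps\fS$. For even $n$ this point is good, because $(\cM+\cN^\perp)^\perp=\cM\cap\cN$. Let $n$ be odd, and suppose that neither $\la$ nor $-\la$ is good. Then there are nonzero vectors $y\in\cM(\la)\cap\cN^\perp$ and $z\in\cM(-\la)\cap\cN^\perp$. Since $\cN^\perp=\cN\oplus\mathbb Ce_{m+1}$, we get $0=\langle z,y\rangle=\pm z_{m+1}y_{m+1}$. So $y$ or $z$ lies in $\cN$, contrary to the choice of $\la$. Thus $R$ is holomorphic at one of the points $\pm\la$, and by \eqref{R} at both.

By Lemma~\ref{lem:as}(iii), $R$ has finitely many poles. After multiplication by a polynomial, its entries become entire functions of order at most $1/n$. Proposition~\ref{prop:E}(a) and the bound $R_{jk}=o(\rho^{j-k})$ show that $R$ is rational and that $R(\infty)$ is finite and strictly lower-triangular. Finally, the minors of $(I+R)\Psi$ and of $\tilde\Psi$ are proportional. Comparing the minors with the rows $\alpha$ shows that the factor is constant. This gives (A1).
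\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\textbf{Step 1.} Let $R$ be admissible. By Lemma~\ref{lem:D}, $(F_R,\cV)$ is a problem, and
$$
\cP_R(1,\la)V=C_R(1,\la)(I+R)\Psi.
$$
By (A1) and the Cauchy--Binet formula, the $m\times m$ minors of this matrix are entire. They tend to the minors of $V$ as $\la\to\infty$, so they are equal to them. Hence
\begin{equation}\label{inv}
\cP_R(1,\la)\cV=\cV
\end{equation}
for large $\la$, and $C_R(1,\la)^{-1}V$ has the same minors as $(I+R)\Psi$. The factor $I+R$ does not change the rows with indices in $\cI$. So $(F_R,\cV)$ has the same spectra as $\cL$, and its subspace $\cM_R$ equals $(I+R)\cM$. Thus $R$ is the function given by Lemma~\ref{lem:R} for this pair of problems. This proves the assertions about poles and finite dimension.

\textbf{Step 2.} Suppose that admissible functions $R_1$ and $R_2$ give equivalent problems, with a gauge $P$. Then $\cM_{R_2}=P(0)\cM_{R_1}$. The matrix $R_0=P(0)-I$ has range in $\cN$, and $P^TJP=J$ shows that $R_0\in\mathfrak R$. The uniqueness in Lemma~\ref{lem:R} gives $R_2=R_1+R_0$. Letting $\la\to\infty$, we get $R_0=0$. So the map is injective.

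\textbf{Step 3.} Let $\tilde\cL$ have the same spectra as $\cL$. Write the function from Lemma~\ref{lem:R} as $R_\infty+R$, where $R_\infty$ is constant and $R(\infty)=0$. Both terms lie in $\mathfrak R$, and
$$
K:=I+R_\infty+R=(I+R_\infty)(I+R).
$$
So $R$ satisfies (A1). Apply Lemma~\ref{lem:key} to $K$, and put $P(x)=\cP(x,\infty)$. If $\delta_R\ne0$ on $[0,x]$, then \eqref{PR} gives
\begin{equation}\label{Pconst}
\cP\cP_R^{-1}=\tilde C(I+R_\infty)C_R^{-1}=P(x),
\end{equation}
because the middle term is entire and the left-hand side tends to $P(x)$ as $\la\to\infty$. Thus $\cP$ and $\cP_R$ have the same first row, and
$$
-\frac{\delta_R'(x)}{\delta_R(x)}=X_{1n}(x)=\frac1{2\pi i}\oint\cP_{1n}(x,\la)\,d\la.
$$
The right-hand side is continuous on all of $[0,1]$. As $\delta_R(0)=1$, the function $\delta_R$ cannot have a first zero. So $R$ is admissible.

By \eqref{Pconst} and \eqref{lagr}, $P$ is a gauge that takes $F_R$ to $\tilde F$, and $P(0)=I+R_\infty$. Since $\tilde\cM=(I+R_\infty)\cM_R$, we also have $P(1)\cV=\tilde\cV$. Hence $\tilde\cL$ is equivalent to $(F_R,\cV)$, and the map is onto.

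\textbf{Step 4.} Let $\cI=\cI_0$ and $F=F_\tau$, and fix a large $\la$. The solutions for $F_R$ have the form
\begin{equation}\label{ynew}
\tilde y=y+e_1^T\Pi S^{-1}v,\qquad v'=\Sigma e_n\,y,
\end{equation}
where $y$ is a solution for $F$. The initial vector of $\tilde y$ is $(I+R)\vec y(0)$. By \eqref{lagr}, $C(x,\la)^{-1}e_n=J^{-1}C(x,\eps\la)^Te_1$. So \eqref{PS} shows that the entries of $e_1^T\Pi$ and $\Sigma e_n$ are linear combinations of solutions for $F$ and of their derivatives with respect to the spectral parameter. They lie in the algebra $\mathcal H$, and therefore $\tilde y\in\mathcal H$.

For $j\le\nu$ we have $(e_1^T\Pi)^{(j)}(0)=e_{j+1}^T\Pi_0=0$. Hence $\tilde y^{(j)}(0)=y^{(j)}(0)=\tilde y^{[j]}(0)$. By Lemma~\ref{lem:gauge}(ii), a gauge $P$ with $P(0)=I$ takes $F_R$ to some $F_{\tilde\tau}$. Put $\tilde\cV=P(1)\cV$. The invariance of $\iota$ and Lemma~\ref{lem:D} give \eqref{pnew}.

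Every lower-triangular invertible matrix preserves $\cV_D$. Now let $n=4$. By \eqref{diag}, $P_{21}=X_{14}$ and $\tilde\tau_1-\tau_1=X_{14}-P_{32}$. This function vanishes at $x=0$, and by \eqref{pnew} its derivative is $4X_{14}'$. Therefore
\begin{equation}\label{tau1}
\tilde\tau_1=\tau_1+4X_{14},\qquad P_{32}=-3X_{14}.
\end{equation}
Let $\cV=\cV_\gamma=\operatorname{span}\{e_2-\gamma e_3,e_4\}$. The coefficient of $1/\la$ in \eqref{inv} gives $X(1)\cV\subset\cV$, so $X_{14}(1)=0$. Then $P_{32}(1)=0$ and $P(1)\cV_\gamma=\cV_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
If $\fS=\varnothing$, an admissible function has no poles and so is zero. By Theorem~\ref{thm:all}, the two problems are equivalent. Lemma~\ref{lem:gauge}(i) gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Take $\la_0\in\fS$ and a nonzero vector $a\in\cM(\la_0)\cap\cN$. Put
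$$
R_c(\la)=c\,r(\la)\,aa^TJ,\qquad r(\la)=\frac1{\la-\la_0}+\frac1{\la-\eps\la_0}.
$$
Since $r(\eps\la)=\eps r(\la)$ and $J^T=-\eps J$, we have $R_c\in\mathfrak R$. Let $\psi_1,\dots,\psi_m$ be the columns of $\Psi$. The exterior product of the columns of $(I+R_c)\Psi$ equals
$$
\psi_1\wedge\dots\wedge\psi_m+c\,r(\la)\sum_{i=1}^m\langle a,\psi_i\rangle\,\psi_1\wedge\dots\wedge\psi_{i-1}\wedge a\wedge\psi_{i+1}\wedge\dots\wedge\psi_m.
$$
The sum vanishes at $\la=\eps\la_0$, because $a\perp\cM(\eps\la_0)$. At $\la=\la_0$, the vector $a$ is a linear combination of the $\psi_i$, so the sum equals $\langle a,a\rangle\,\psi_1\wedge\dots\wedge\psi_m=0$. The poles of $r$ are simple, and (A1) follows.

Let $u(x)=e_1^TC(x,\la_0)a$ and $v(x)=e_1^TC(x,\eps\la_0)a$. By \eqref{lagr},
$$
\mathcal K_{R_c}(s,t)=c\bigl(u(s)v(t)+v(s)u(t)\bigr).
$$
So $\delta_{R_c}(x)=1-2c\int_0^xuv\,dt+O(c^2)$ is a polynomial in $c$, and (A2) holds for small $c$. Theorem~\ref{thm:all} gives problems $\cL(\tau^c,\cV^c)$ with the required spectra and boundary conditions. For $c=0$ we recover the original problem.

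A nonzero solution cannot vanish on an interval, so $\int_0^{x_1}uv\,dt\ne0$ for some $x_1$. Hence $c\mapsto\delta_{R_c}(x_1)$ is injective near $c=0$. Since $\delta_{R_c}(0)=1$ and $\delta_{R_c}'(0)=0$, the coefficient \eqref{pnew} determines $\delta_{R_c}$. So these coefficients are pairwise different for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The isotropy of $\cM(\la)$ means that $\Delta_{14}=\Delta_{23}$. The Pl\"ucker relation becomes $\Delta_{23}^2=\Delta_{13}\Delta_{24}-\Delta_{12}\Delta_{34}$. So $\fS=\fS_{12}\cap\fS_{13}$. This set is finite, and $g$ is well defined.

(i) Here $\cN=\mathbb Ce_4$, and $\mathfrak R$ consists of the functions $r(\la)E$ with scalar $r$. Multiplication by $I+rE$ changes only two minors. It turns them into $\Delta_{24}-r\Delta_{12}$ and $\Delta_{34}-r\Delta_{13}$. So (A1) holds exactly when $rg$ is a polynomial. Condition (A2) is open and holds for $r=0$.

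By Lemma~\ref{lem:gauge}(i), equivalent problems $\cL(\tilde\tau,\cV)$ differ only by a term $cx$ in $\tilde\tau_2$. Conversely, this change is produced by the gauge $P_H$ with $H=cx(\xi+\eta)-c$. This gauge preserves $\cV_D$, $\cV_\gamma$ and the forms at $x=0$. Now (i) follows from Theorem~\ref{thm:all} and \eqref{tau1}.

(ii) Let $\la_0\in\fS$, and let $u$ be the solution with $\la=\la_0$ and $\vec u(0)=e_4$. Formula \eqref{lagr} for $u$ and $\bar u$ shows that $\la_0$ is real, so $u$ is real. It also shows that $u_1,\dots,u_d$ are orthogonal. Choose $V$ so that the first column of $\Psi(\la_0)$ is $e_4$. Apply \eqref{lagr} to $u$ and to the solution whose initial vector is the first column of $\Psi(\la)$. This gives
$$
\Psi_{11}(\la)=(\la-\la_0)\bigl(\|u\|^2+o(1)\bigr),\qquad \la\to\la_0.
$$
At $\la_0$ we have $\Psi_{21}=\Psi_{31}=0$, and $\Psi_{12}=0$ by isotropy. Since $\Psi$ has rank two, $\Psi_{j2}(\la_0)\ne0$ for $j=2$ or $j=3$. For this $j$, the minor $\Delta_{1j}=\Psi_{11}\Psi_{j2}-\Psi_{j1}\Psi_{12}$ has a simple zero at $\la_0$. So the zeros of $g$ are real and simple.

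If $\tilde\tau$ is real, then the function of Lemma~\ref{lem:R} is real on the real axis. Conversely, a real $r$ leads to a real $\tilde\tau$ by the construction in Step~4 above. Write
$$
r(\la)=\sum_{i=1}^d\frac{c_i\,(u_i^{[3]}(0))^2}{\la-\la_i},\qquad c_i\in\mathbb R.
$$
Since $E=-e_4e_4^TJ$, we get $\mathcal K_R(s,t)=-\sum_ic_iu_i(s)u_i(t)$, which proves \eqref{det}.

Let $B(x)=[\int_0^xu_iu_j\,dt]_{i,j=1}^d$. The $u_i$ solve the equation with distinct values of $\la$, so they are linearly independent on every interval. Thus $B(x)$ is positive definite for $x>0$. It increases with $x$, and $B(1)=I$. We have
$$
\delta_R(x)=\det B(x)\cdot\det\bigl(B(x)^{-1}+\operatorname{diag}(c_i)\bigr).
$$
The last matrix is positive definite for small $x$, decreases with $x$, and equals $\operatorname{diag}(1+c_i)$ at $x=1$. So it is nonsingular on $(0,1]$ if and only if all $c_i>-1$.
\end{proof}

\section{Examples and general operators}\label{sec:ex}

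Let $\cI=\cI_0$. The first two examples show that both cases of the criterion occur in every order.

\begin{example}
For $\cL(0,\cV_D)$ we have $\fS=\varnothing$, so the equation $y^{(n)}=\la y$ is determined by its $m+1$ spectra. Indeed, let a solution satisfy $y^{(j)}(0)=0$ for $j\le m$ and $y^{(j)}(1)=0$ for $j\le\nu$. For even $n$, multiply the equation by $\bar y$ and by $(x-1)\bar y'$, and integrate. This gives
$$
\la\|y\|^2=(-1)^m\|y^{(m)}\|^2,\qquad -\la\|y\|^2=(-1)^m(2m-1)\|y^{(m)}\|^2.
$$
For odd $n$, the multiplier $\bar y$ gives $\Re\la\,\|y\|^2=0$, and then $x\bar y$ gives $\|y^{(m)}\|=0$. In both cases $y=0$.
\end{example}

\begin{example}
Let $u$ be smooth and positive on $(0,1)$, equal to $x^{n-1}$ near $0$ and to $(1-x)^{n-1}$ near $1$. Put
\begin{align*}
l(y)&=y^{(n)}+qy, & q&=-u^{(n)}/u &&(n\text{ even}),\\
l(y)&=y^{(n)}+(qy)'+qy', & q&=-u^{-2}\int_0^xuu^{(n)}\,dt &&(n\text{ odd}).
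\end{align*}
For odd $n$, integration by parts gives $\int_0^1uu^{(n)}dt=0$. So in both cases $q\in C_0^\infty(0,1)$ and $l(u)=0$. Choose the $\tau_k$ to vanish near $x=0$. Then $0\in\fS$ for $\cV=\cV_D$, and also for $\cV=\cV_\gamma$ when $n=4$. For real $c$, the construction in Theorem~\ref{thm:non} preserves reality and smoothness. Thus unconditional uniqueness fails in every order $n\ge3$, even for real $C^\infty$ coefficients.
\end{example}

\begin{example}
Every value $d\ge1$ occurs in Theorem~\ref{thm:four}. Take $\tau_1=-\pi^2Nx$, $\tau_2=0$ and $\gamma=\tau_1(1)$. Then $l(y)=y^{(4)}+\pi^2Ny''$, and the boundary conditions are Barcilon's classical ones from the Introduction. The spectrum $\fS_{13}$ consists of the numbers $\pi^4(j^4-Nj^2)$, with the eigenfunctions $\sin\pi jx$. An eigenfunction with $y'(0)=0$ exists exactly when the eigenvalue is double. So $d$ is the number of representations $N=j^2+k^2$ with $0<j<k$. By the two-squares theorem, $N=5^{2s-1}$ gives $d=s$.

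For $N=5$, the common eigenfunction is $u=2\sin\pi x-\sin2\pi x$, and $\|u\|^2=5/2$. The real operators with the same three spectra have
$$
\tilde p(x)=-5\pi^2-4\frac{d^2}{dx^2}\ln\Bigl(1+c\int_0^xu^2\,dt\Bigr),\qquad c>-\frac25.
$$
Their boundary conditions are again the classical ones. At $x=1$, this holds because $\tilde\tau_1(1)=\tau_1(1)$ by \eqref{tau1}. At $x=0$, formula \eqref{ynew} and $u=O(x^3)$ give $\tilde y''(0)=y''(0)=\tilde y^{[2]}(0)$.
\end{example}

Lemma~\ref{lem:key} does not use symmetry, so it also applies to the general equation
\begin{equation}\label{gen}
y^{(n)}+\sum_{s=0}^{n-2}a_s(x)y^{(s)}=\la y,\qquad a_s\in L_1(0,1).
\end{equation}
Impose any $n-m$ independent conditions at $x=1$. Let $\sigma$ be the spectrum, with multiplicities, for the conditions $y(0)=\dots=y^{(m-1)}(0)=0$. For $k\le m<j$, let $\sigma_{jk}$ be the spectrum obtained when $y^{(k-1)}(0)=0$ is replaced by $y^{(j-1)}(0)=0$.

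\begin{theorem}
If $\sigma\cap\sigma_{m+1,m}=\varnothing$, then the $n$ spectra $\sigma$, $\sigma_{m+1,k}$ $(k=\overline{1,m})$ and $\sigma_{jm}$ $(j=\overline{m+2,n})$ uniquely determine $a_0,\dots,a_{n-2}$.
\end{theorem}

\begin{proof}
Let $F\in\mathfrak F_n$ be the companion matrix of \eqref{gen}. Put $\alpha=\{1,\dots,m\}$, $\Delta=\Delta_\alpha$ and $M=\Psi\Psi_\alpha^{-1}$. Suppose that a second equation has the same $n$ spectra. By Hadamard's theorem and Lemma~\ref{lem:as}(ii), $\tilde\Delta$ is a constant multiple of $\Delta$, and $\tilde M$ agrees with $M$ in row $m+1$ and in column $m$.

For $j>m+1$ and $k<m$, the functions $\Delta M_{jk}$ and $\Delta(M_{m+1,m}M_{jk}-M_{m+1,k}M_{jm})$ are minors of $\Psi$ up to sign. So they are entire, and the same holds for $\tilde M$. Hence $\tilde M_{jk}-M_{jk}$ becomes entire after multiplication by either $\Delta$ or $\Delta M_{m+1,m}$. These two entire functions have no common zeros, so $\tilde M-M$ is entire. By Lemma~\ref{lem:as}(ii) and Proposition~\ref{prop:E}(a), it is constant.

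Thus $\tilde\cM=K\cM$ with a constant unit lower-triangular matrix $K$. By Lemma~\ref{lem:key}, the entire function $\cP$ is a unit lower-triangular matrix independent of $\la$. It maps $(y,y',\dots,y^{(n-1)})^T$ to the vector of derivatives of the same function $y$, for every solution of \eqref{gen}. So $\cP=I$ and $F=\tilde F$.
\end{proof}

\end{document}
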